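\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ol}[1]{\overline{#1}}

\title{\Large\bf Unbounded multiplicities in Vakil's degeneration \\[2mm]
of Richardson varieties in flag manifolds%
\footnote{Key words and phrases: Schubert calculus, geometric
Littlewood--Richardson rule, Richardson variety, flag manifold. \newline
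2020 Mathematics Subject Classification: Primary 14N15; Secondary 14M15, 05E14.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vakil's geometric Littlewood--Richardson rule degenerates an intersection of two
Schubert varieties in a Grassmannian by moving one reference flag into the other,
and every component that arises has multiplicity one. He conjectured that the same
holds for the complete flag manifold $Fl_n$. We disprove this conjecture for all
$n\ge 21$. In fact, each integer $m\ge 2$ is the multiplicity of a component in a
single step of the degeneration as soon as $n\ge 8m+5$. Unbounded multiplicities
also occur for every specialization order given by a standard Young tableau of
staircase shape. The proof embeds a Schubert problem of lines in the degeneration
in such a way that its solutions index the sheets of the family along one component
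of the limit.
\end{abstract}

\section{Introduction.}

Let $Fl_n$ be the manifold of complete flags in $\BC^n$. The product of two Schubert
classes is the class of a Richardson variety, that is, of the intersection of two
Schubert varieties defined by transverse flags $F$ and $M$. One can try to expand
this class in the Schubert basis by moving $M$ into $F$ through $\binom n2$
specializations of codimension one. At each step the variety at hand degenerates to
a sum of components with positive multiplicities, and one continues with each
component separately. Once $M=F$, only Schubert varieties are left.

For Grassmannians, Vakil \cite{V1} found an order of specialization for which all
the multiplicities are equal to one, and he described the components by checker
games. This is his geometric Littlewood--Richardson rule. The absence of
multiplicities is the basis of his method of Schubert induction \cite{V2}, which
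shows, for instance, that every Schubert problem on a Grassmannian can have all of
its solutions real. Vakil conjectured that the same specialization gives a rule for
$Fl_n$: each limit should be a union of varieties defined by the dimensions of
intersections with $F$ and $M$, and each of these should occur with multiplicity one.
The conjecture is known for $n\le 5$; see the arXiv version of \cite{V1}, and see
\cite{CV} for a survey of this approach.

There are several related results. Coskun \cite{Co} obtained a rule for two-step
flag manifolds from degenerations adapted to the given Schubert varieties, and
Knutson \cite{Kn} extended Vakil's degeneration to interval positroid varieties.
Billey and Vakil \cite{BV} showed that the loci defined by dimensions of
intersections of four flags can be badly behaved. Recently, Hodges and Yin \cite{HY}
gave a counting rule for all the structure constants of $Fl_n$ by degenerating the
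reference flags along a valuation. The terms of their rule carry weights, which can
exceed one. Those weights are ramification indices, whereas the multiplicities found
below come from unramified sheets (see Remark~\ref{rem:sheets}).

In this paper we show that the multiplicity statement in Vakil's conjecture is false,
however the components may be described; see Theorem~\ref{thm:vakil}.

\begin{ithm}\label{ithm1}
Let $m\ge 2$ and $n\ge 8m+5$. There is a Richardson variety in $Fl_n$ whose
degeneration in Vakil's order has, at one of its steps, a component of multiplicity
exactly $m$. In particular, Vakil's conjecture fails for every $n\ge 21$.
\end{ithm}

Each step of Vakil's order imposes one new inclusion $F_b\subset M_{n-a}$. The orders
with this property correspond to the standard Young tableaux of shape
$(n-1,\dots,2,1)$, and we call them staircase orders. Our main result says that
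changing the tableau does not help; see Theorem~\ref{thm:main}.

\begin{ithm}\label{ithm2}
Fix an arbitrary staircase order for $Fl_n$. An integer $m\ge2$ occurs as a
multiplicity if $n\ge 8m+7$, and the Catalan number $\frac1{c+1}\binom{2c}{c}$,
$c\ge1$, occurs as a multiplicity if $n\ge 2c^2+6c+3$. In particular, for all
sufficiently large $n$, every staircase order has a multiplicity greater than
$2^{\sqrt n}$.
\end{ithm}

Both theorems are deduced from Proposition~\ref{prop:key}, whose proof goes as
follows. A flag in our Richardson variety determines a line in an auxiliary
projective space. Along a suitable chain of components, this line is forced to meet
several general linear spaces, until only finitely many lines remain possible. In the
last step the limit flag still determines the linear spaces, but it no longer
determines the line. Each of the possible lines then contributes one to the
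multiplicity.

We do not treat specializations that leave the class of staircase orders. Our results
also leave open the question \cite{So} of whether every Schubert problem on $Fl_n$
can have all of its solutions real.

\section{A component of prescribed multiplicity.}

\subsection{Pairs of flags.}

All varieties are over $\BC$. Let $E$ be a vector space of dimension $n$, and set
$G:=GL(E)$. For a flag $M$ in $E$, let $N$ be the flag in $E^*$ given by
$N_a:=M_{n-a}^\perp$. In this way we regard pairs of flags as points $(F,N)$ of
\[
\CP=\CP(E):=Fl(E)\times Fl(E^*).
\]
The inclusion $F_b\subset M_{n-a}$ now reads $N_a\perp F_b$.

Let $\delta_n:=\{(a,b)\mid a,b\ge1,\ a+b\le n\}$, where $a$ is the row and $b$ is the
column of the box $(a,b)$. For a Young diagram $\mu\subset\delta_n$, we write $\mu_a$
for its row lengths and $\mu'_b$ for its column lengths, and set
\[
Z_\mu:=\{(F,N)\in\CP\mid N_a\perp F_b\text{ for all }(a,b)\in\mu\}.
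\]
By choosing first $F$, and then $N_1,N_2,\dots$ with $N_a\subset F_{\mu_a}^\perp$, we
see that $Z_\mu$ is a tower of projective bundles. Hence it is smooth and irreducible
of codimension $|\mu|$, and it is the closure of a $G$-orbit. The variety
$Z_{\delta_n}$ is the locus $M=F$. If $\mu^+=\mu\sqcup\{(a,b)\}\subset\delta_n$ is a
Young diagram, then the pairing
\begin{equation}\label{eq:section}
N_a/N_{a-1}\otimes F_b/F_{b-1}\longrightarrow\BC
\end{equation}
is a section of a line bundle on $Z_\mu$, and its zero scheme is $Z_{\mu^+}$.

\begin{dfn}
A \emph{staircase order} is a sequence of Young diagrams
$\emptyset=\mu^0\subset\mu^1\subset\dots\subset\mu^{\binom n2}=\delta_n$ with
$|\mu^j|=j$.
\end{dfn}

\subsection{Degeneration chains.}

Fix a staircase order, and a complete flag $V$ in $E$ with stabilizer $B_V\subset G$.
The Schubert varieties in $Fl(E)$ and in $Fl(E^*)$ with respect to $V$ are exactly the
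irreducible closed $B_V$-stable subsets.

\begin{dfn}\label{dfn:chain}
A \emph{degeneration chain} is a sequence $Y_0\supset Y_1\supset\dots\supset Y_k$ of
irreducible closed subvarieties of $\CP$ such that
\begin{enumerate}
\item[(1)] $Y_0$ is a product of two Schubert varieties with respect to $V$;
\item[(2)] $Y_j$ is an irreducible component of $Y_{j-1}\cap Z_{\mu^j}$ for $1\le j\le k$;
\item[(3)] $G\cdot Y_j=Z_{\mu^j}$ for $0\le j\le k$.
\end{enumerate}
The \emph{multiplicity} of $Y_j$ is its coefficient in the divisor on $Y_{j-1}$ of the
section \eqref{eq:section} which defines $Z_{\mu^j}$ in $Z_{\mu^{j-1}}$. We say that
such an integer \emph{occurs as a multiplicity} for the given order.
\end{dfn}

\begin{rem}
This is Vakil's degeneration, written with the variable flag held fixed. His families
are the varieties of triples $G\times^{B_V}Y_j\subset Fl(E)\times\CP$. The fiber of
the first one over a pair of transverse flags is a Richardson variety, and (3) says
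that the $j$-th one has nonempty fibers over the open orbit of $Z_{\mu^j}$. The
families are locally trivial over $Fl(E)$ with fibers $Y_j$, so the multiplicities
are the same in the two descriptions.
\end{rem}

We will recognize degeneration chains by the following criterion.

\begin{lem}\label{lem:criterion}
Let $Y_0\supset\dots\supset Y_k$ be irreducible closed subvarieties of $\CP$, with
$Y_0$ a product of two Schubert varieties. Assume that $Y_j\subset Z_{\mu^j}$ and
$Y_{j-1}\not\subset Z_{\mu^j}$ for $1\le j\le k$, that $\dim Y_0\le\dim Y_k+k$, and
that $G\cdot Y_k$ is dense in $Z_{\mu^k}$. Then the $Y_j$ form a degeneration chain.
\end{lem}

\begin{proof}
All the inclusions are strict, so each has codimension one. Therefore $Y_j$ is a
component of the proper closed subset $Y_{j-1}\cap Z_{\mu^j}$ of $Y_{j-1}$. Since
$B_V$ is connected, every $Y_j$ is $B_V$-stable, and hence $G\cdot Y_j$ is closed and
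irreducible. This gives (3) for $j=k$. If (3) holds for some $j\ge1$, then
$G\cdot Y_{j-1}\subset Z_{\mu^{j-1}}$ strictly contains the divisor $Z_{\mu^j}$, and
so (3) holds for $j-1$.
\end{proof}

\subsection{A component of prescribed multiplicity.}

By a \emph{Schubert problem of lines} we mean an integer $\ell\ge3$ together with a
sequence $\bfm=(m_1,\dots,m_r)$ of integers such that
\[
1\le m_a\le\ell-2,\qquad \sum_{a=1}^r(\ell-1-m_a)=2(\ell-2);
\]
note that $r\ge2$. We set $|\bfm|:=m_1+\dots+m_r$. Take general subspaces of
$\BC^\ell$ of dimensions $m_1,\dots,m_r$. By Kleiman's theorem \cite{Kl}, the
two-dimensional subspaces that meet all of them nontrivially form a finite reduced
scheme, and each of these meets each given subspace in dimension exactly one. Let
$K(\ell,\bfm)$ denote their number.

The next proposition is proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:key}
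Let $(\ell,\bfm)$ be a Schubert problem of lines with $K(\ell,\bfm)>0$. Fix a
staircase order with $(r,\ell+1)\in\delta_n$, let $\lambda=\mu^k$ be its first diagram
containing this box, and let $h$ be the number of rows of $\lambda$. If
\begin{equation}\label{eq:bound}
n\ge h+|\bfm|+\ell+1,
\end{equation}
then there is a degeneration chain $Y_0\supset\dots\supset Y_k$ in which $Y_k$ has
multiplicity $K(\ell,\bfm)$.
\end{prop}

\section{Proof of the main result for Vakil's order.}

\subsection{Two Schubert problems of lines.}

For $m\ge2$, we have
\begin{equation}\label{eq:K1}
K(2m,(m,m,m,m))=m.
\end{equation}
Indeed, four general $m$-dimensional subspaces of $\BC^m\oplus\BC^m$ may be taken to
be the two summands, the diagonal, and the graph of a general matrix $g$. The
two-dimensional subspaces meeting the first three are those of the form
$\BC x\oplus\BC x$. Such a subspace meets the fourth if and only if $x$ is an
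eigenvector of $g$.

For $c\ge1$ and $r=2c$, the number
\begin{equation}\label{eq:K2}
K(c+2,(c,\dots,c))=\frac1{c+1}\binom{2c}{c}
\end{equation}
is the classical degree of the Grassmannian of two-dimensional subspaces of
$\BC^{c+2}$; see \cite[Section~14.7]{Fu}.

\subsection{Proof of the main result for Vakil's order.}

Vakil's order is obtained from the reduced word
$(s_{n-1}\cdots s_1)\cdots(s_{n-1}s_{n-2})(s_{n-1})$ for the longest permutation by
removing letters from the right. For $n=4$, it imposes in turn
\[
F_1\subset M_3,\quad F_1\subset M_2,\quad F_2\subset M_3,\quad
F_1=M_1,\quad F_2=M_2,\quad F_3=M_3.
\]
It is a staircase order in which the boxes $(a,b)$ are added in weakly increasing
order of $a+b$. We need no other property of it.

\begin{thm}\label{thm:vakil}
Let $m\ge2$ and $n\ge8m+5$. Then $m$ occurs as a multiplicity for Vakil's order.
\end{thm}

\begin{proof}
Take $r=4$, $\ell=2m$, and $\bfm=(m,m,m,m)$. When the box $(4,2m+1)$ is added, all
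the boxes present satisfy $a+b\le2m+5$. Thus $h\le2m+4$, and
\[
h+|\bfm|+\ell+1\le(2m+4)+4m+(2m+1)=8m+5.
\]
The assertion follows from Proposition~\ref{prop:key} and \eqref{eq:K1}.
\end{proof}

\section{Proof of the main result.}

For a general staircase order, the number $h$ in Proposition~\ref{prop:key} can be as
large as $n-1$. We first reduce to the case in which it is small.

\subsection{Two operations on staircase orders.}

The map $(F,N)\mapsto(N,F)$ identifies $\CP(E)$ with $\CP(E^*)$ and transposes the
diagrams indexing the varieties $Z_\mu$. Hence a staircase order and its transpose
have the same multiplicities.

For $\mu\subset\delta_n$, let $\widehat\mu\subset\delta_{n-1}$ be obtained by deleting
the first column. If we apply this to a staircase order and omit repetitions, then we
obtain a staircase order for $n-1$, which we call its \emph{truncation}.

\begin{lem}\label{lem:trunc}
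An integer that occurs as a multiplicity for the truncation also occurs as a
multiplicity for the original order.
\end{lem}

\begin{proof}
Let $E':=V_{n-1}$, and let $\BA\subset E$ be a coset of $E'$ other than $E'$. Let
$\CP^\circ\subset\CP$ be the open set on which $F_1=\BC x$ and $N_{n-1}^\perp=\BC x'$
for some $x,x'\in\BA$. Setting $F'_b:=F_{b+1}\cap E'$ and $N'_a:=N_a|_{E'}$, we obtain
an isomorphism
\[
\CP^\circ\cong\CP(E')\times\BA\times\BA,\qquad (F,N)\mapsto(F',N',x,x').
\]
We have $N_a\perp F_b$ if and only if $N'_a\perp x-x'$ and $N'_a\perp F'_{b-1}$.
Therefore $Z_\mu\cap\CP^\circ$ is the affine bundle over $Z_{\widehat\mu}$ defined by
$N'_{\mu'_1}\perp x-x'$.

Let $Y'_0\supset\dots\supset Y'_i$ be a degeneration chain for the truncation, and let
$k$ be minimal with $|\widehat{\mu^k}|=i$. For $j\le k$, let $Y_j$ be the closure of
the preimage of $Y'_{|\widehat{\mu^j}|}$ in $Z_{\mu^j}\cap\CP^\circ$. Since $B_V$
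preserves $E'$, the variety $Y_0$ is a product of two Schubert varieties. A step in the
first column lowers the rank of the affine bundle by one, and any other step lowers the
dimension of its base by one; in both cases $Y_{j-1}\not\subset Z_{\mu^j}$. Moreover,
$GL(E')\cdot Y_k$ contains $Z_{\mu^k}\cap\CP^\circ$, where $GL(E')\subset G$ fixes a
point of $\BA$. By Lemma~\ref{lem:criterion}, the $Y_j$ form a degeneration chain. In
the last step the section \eqref{eq:section} is pulled back from $Y'_{i-1}$ along an
affine bundle, so $Y_k$ and $Y'_i$ have the same multiplicity.
\end{proof}

\subsection{Proof of the main result.}

\begin{thm}\label{thm:main}
Let $(\ell,\bfm)$ be a Schubert problem of lines with $K(\ell,\bfm)>0$, and assume that
$n\ge|\bfm|+2r+2\ell-1$. Then $K(\ell,\bfm)$ occurs as a multiplicity for every
staircase order.
\end{thm}

\begin{proof}
Both $(r,r+\ell)$ and $(r+\ell,r)$ are boxes of $\delta_n$. After transposing if
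necessary, we may assume that the former is added first. Truncating $r-1$ times gives
a staircase order for $n-r+1$ in which $(r,\ell+1)$ is added before $(r+\ell,1)$. For
this order we have $h\le r+\ell-1$, and hence
\[
h+|\bfm|+\ell+1\le|\bfm|+r+2\ell\le n-r+1.
\]
Now apply Proposition~\ref{prop:key} and Lemma~\ref{lem:trunc}.
\end{proof}

The two bounds in Theorem~\ref{ithm2} follow by substituting \eqref{eq:K1} and
\eqref{eq:K2}. For its last assertion, take $c$ maximal with $2c^2+6c+3\le n$. Then
$c=\sqrt{n/2}+O(1)$, and the Catalan number is $2^{\sqrt{2n}+O(\log n)}$.

\section{Proof of Proposition~\ref{prop:key}.}\label{sec:proof}

We keep the notation of the proposition, and set $s:=\ell+1$ and $K:=K(\ell,\bfm)$.
Since $(r,s)$ is a removable box of $\lambda$, we have $h\ge r$, and $\lambda_a\le\ell$
for $a>r$.

\subsection{Coordinates.}

Define integers $d_{r+1}<d_r<\dots<d_1$ by $d_{r+1}:=h$ and $d_a:=d_{a+1}+m_a$. Then
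\eqref{eq:bound} says that $n-d_1\ge s$. Let
\[
A_r\subset\dots\subset A_1\subset B\subset C_1\subset\dots\subset C_{r+1}=E
\]
be the members of the flag $V$ of dimensions
\[
\dim A_a=d_{a+1}-r,\qquad \dim B=\dim A_1+1,\qquad \dim C_a=n-r+a-1.
\]
We set $C:=C_1$ and $A_0:=C$. Note that $\dim A_{a-1}/A_a=m_a$ for $a\ge2$, and that
$\dim C/A_1=n-d_2\ge s+1$. Choose vectors $e\in C\setminus B$ and
$e_a\in C_{a+1}\setminus C_a$ for $1\le a\le r$, and set
$D:=\langle e_1,\dots,e_r\rangle$. Using $E=C\oplus D$, we regard $C^*$ and $D^*$ as
subspaces of $E^*$. We call $(A_r,\dots,A_1,B,C,e_1,\dots,e_r,e)$ a \emph{frame}. The
group $G$ acts transitively on the set of frames.

Let $\CB$ be the smooth irreducible variety parametrizing the following data, where
$1\le a\le r$:
\begin{enumerate}
\item[(a)] forms $\zeta_a\in D^*$ with $\zeta_a(e_a)=1$ and $\zeta_a(e_c)=0$ for $c<a$;
\item[(b)] subspaces $U_1\subset\dots\subset U_\ell\subset C$ with $\dim U_b=b$, and a
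line $L\subset B$, such that the sum $U_\ell+L+\BC e+A_1$ is direct;
\item[(c)] subspaces $W_a\subset(C/A_a)^*$ of dimension $m_a$ such that the restriction
map $W_a\to A_{a-1}^*$ is injective.
\end{enumerate}
In particular, $B=A_1\oplus L$. Let $\CT$ be the variety parametrizing a point of $\CB$
together with:
\begin{enumerate}
\item[(d)] elements $v_a\in W_a$ and $y_a\in U_\ell^*$;
\item[(e)] a pair $(F,N)\in\CP$ such that the restriction map $N_h\to A_r^*$ is
surjective, and
\begin{align*}
N_a&=\langle\zeta_1+v_1,\dots,\zeta_a+v_a\rangle, & N_{d_a}&=N_{d_{a+1}}+W_a
 &&(1\le a\le r),\\
F_b&=\{u+y(u)\mid u\in U_b\}, & F_s&=F_\ell\oplus L &&(1\le b\le\ell),
\end{align*}
where the linear map $y:U_\ell\to D$ is defined by $\zeta_a\circ y=y_a$ for all $a$.
\end{enumerate}
For $u\in U_\ell$ and $l\in L$, we have
\begin{equation}\label{eq:pairing}
(\zeta_a+v_a)(u+y(u))=y_a(u)+v_a(u),\qquad (\zeta_a+v_a)(l)=v_a(l).
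\end{equation}

\begin{lem}\label{lem:chart}
For any $N_h\supset N_r$ surjecting onto $A_r^*$, the sum $N_h+W_r+\dots+W_1$ is
direct. The projection $\CT\to\CP$ is an isomorphism onto a locally closed subvariety.
\end{lem}

\begin{proof}
The space $N_r$ vanishes on $A_r$ and maps isomorphically onto $D^*$. Hence
$N_h\to(A_r\oplus D)^*$ is bijective. Suppose that $\nu+w_r+\dots+w_a$, with
$\nu\in N_h$ and $w_c\in W_c$, vanishes on $A_a+D$. Restriction to $A_r+D$ gives
$\nu=0$. By (c), restriction to $A_{r-1},\dots,A_a$ then gives
$w_r=\dots=w_{a+1}=0$. This proves the first assertion, and also that
\[
W_a=N_{d_a}\cap(A_a+D)^\perp\quad\text{on }\CT.
\]
The other data are recovered from $(F,N)$ as follows. The form $\zeta_a+v_a$ is the
unique element of $N_a$ taking the values $0,\dots,0,1$ on $e_1,\dots,e_a$. The space
$U_b$ is the projection of $F_b$ to $C$, the graph of $y$ is $F_\ell$, and
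$L=F_s\cap B$.

These formulas define a morphism on the locally closed subset of $\CP$ on which the
maps $N_a\to\langle e_1,\dots,e_a\rangle^*$ are bijective, $F_\ell\cap D=0$, and the
intersections giving $W_a$ and $L$ have dimensions $m_a$ and $1$. The variety $\CT$ is
locally closed in the graph of this morphism, which proves the second assertion.
\end{proof}

From now on we regard $\CT$ as a subvariety of $\CP$.

\subsection{The two Schubert varieties.}

Let $X\subset Fl(E)$ be the closure of the set of flags given by ordered bases
$\xi_1,\dots,\xi_n$ with
\[
\xi_3,\dots,\xi_\ell\in C,\qquad \xi_s\in B.
\]
Let $X'\subset Fl(E^*)$ be the closure of the set of flags given by ordered bases
$\eta_1,\dots,\eta_n$ such that, for $1\le a\le r$,
\[
\eta_a\in A_a^\perp,\qquad \eta_i\in A_a^\perp\ \ (d_{a+1}<i<d_a),\qquad
\eta_{d_a}\in C_a^\perp .
\]
In each case the bases form a $B_V$-stable open subset of a vector space. These sets
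are nonempty by the proof of the next lemma, so $X$ and $X'$ are Schubert varieties.

Let $\CT_0\subset\CT$ be the locus on which $y$ has rank at most $2$. It is
irreducible, because the matrices of rank at most $2$ form an irreducible variety.

\begin{lem}\label{lem:schubert}
The closure of $\CT_0$ in $\CP$ is $X\times X'$.
\end{lem}

\begin{proof}
Consider a general point of $\CT_0$. We have $y(U_2)=y(U_\ell)$, so $F$ has an adapted
basis with $\xi_3,\dots,\xi_\ell\in\ker y\subset C$ and $\xi_s\in L$. Also, $v_a\ne0$,
and so $\zeta_a=(\zeta_a+v_a)-v_a$ lies in $N_{d_a}\setminus N_{d_{a+1}}$. The members
of $N$ strictly between $N_{d_{a+1}}$ and $N_{d_a}$ are unconstrained on $\CT_0$, and
hence $\zeta_a\notin N_{d_a-1}$. Therefore $N$ has an adapted basis with
$\eta_a=\zeta_a+v_a$, $\eta_{d_a}=\zeta_a$, and $\eta_i\in W_a$ for $d_{a+1}<i<d_a$.
Thus $\CT_0\subset X\times X'$.

Conversely, take general bases as in the definitions of $X$ and $X'$. Replacing
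$\eta_a$ by a combination of $\eta_1,\dots,\eta_a$, which still vanishes on $A_a$, we
may write $\eta_a=\zeta_a+v_a$ with $\zeta_a$ as in (a) and $v_a\in(C/A_a)^*$. Both
$\zeta_a,\dots,\zeta_r$ and $\eta_{d_a},\dots,\eta_{d_r}$ are bases of $C_a^\perp$, and
$C_{a+1}^\perp\subset N_{d_{a+1}}$. So we may also assume that $\eta_{d_a}=\zeta_a$,
without changing $N$.

The forms $\eta_1,\dots,\eta_a,\zeta_{a+1},\dots,\zeta_r$ lie in
$N_{d_{a+1}}\cap A_a^\perp$ and restrict to a basis of $D^*$. Subtracting combinations
of them from the $\eta_i$ with $d_{a+1}<i\le d_a$, we obtain $m_a$ elements of
$(C/A_a)^*$, the last of which is $-v_a$. Their span $W_a$ contains $v_a$ and satisfies
$N_{d_a}=N_{d_{a+1}}\oplus W_a$.

Finally, let $U_b$ be the projection of $F_b$ to $C$, and let $L:=\BC\xi_s$. Then
$F_\ell$ is the graph of a map $y:U_\ell\to D$ of rank at most $2$. The remaining
requirements in (b), (c), and (e) are open conditions on the bases, and they hold for
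the bases found in the first paragraph. Hence a general point of $X\times X'$ lies in
$\CT_0$.
\end{proof}

\subsection{Construction of the chain.}

Let $\CS$ be the variety parametrizing a point of $\CT$, a two-dimensional subspace
$\Lambda\subset U_\ell^*$, and elements $z_a\in\Lambda$, $w_a\in W_a$, $t_a\in\BC$ for
$1\le a\le r$, subject to
\[
w_a(e)=1,\qquad v_a=t_aw_a,\qquad y_a=t_az_a.
\]
Let $\pi:\CS\to\CT_0$ be the projection. Its image is dense, since it contains all
points with $v_a(e)\ne0$ for every $a$. On $\CS$, the two pairings in
\eqref{eq:pairing} become
\begin{equation}\label{eq:factor}
t_a\,(z_a+w_a)(u)\qquad\text{and}\qquad t_a\,w_a(l).
\end{equation}
For a Young diagram $\mu\subset\lambda$, define the closed subset $\CS_\mu\subset\CS$
by the conditions
\begin{enumerate}
\item[(S1)] $(z_a+w_a)|_{U_b}=0$ for all $(a,b)\in\mu$ with $a\le r$ and $b\le\ell$;
\item[(S2)] $t_a=0$ for all $a$ with $(a,s)\in\mu$;
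\item[(S3)] $N_a\perp F_b$ for all $(a,b)\in\mu$ with $a>r$ or $b>s$.
\end{enumerate}
By \eqref{eq:factor}, we have $\pi(\CS_\mu)\subset Z_\mu$.

\begin{lem}\label{lem:tower}
Let $\mu\subset\lambda$.
\begin{enumerate}
\item[\rm(1)] The variety $\CS_\mu$ is nonempty, smooth, and irreducible of dimension
$\dim\CS-|\mu|$. None of the $w_a|_L$ vanishes identically on it. If $a\le r$ and
$(a,s)\notin\mu$, then $t_a:\CS_\mu\to\BC$ is a smooth morphism.
\item[\rm(2)] If $\mu^+=\mu\sqcup\{(a,b)\}\subset\lambda$ is a Young diagram, then
$\pi(\CS_\mu)\not\subset Z_{\mu^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We build a point of $\CS_\mu$ in the following order.
\begin{enumerate}
\item[(i)] Choose the data (a) and (b), the space $\Lambda$, the $z_a$, and the $t_a$
subject to (S2). This determines $F_1,\dots,F_s$.
\item[(ii)] Choose $w_a\in(C/A_a)^*$ subject to $w_a(e)=1$ and (S1), and then
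$W_a\ni w_a$ as in (c). This determines $N_1,\dots,N_r$.
\item[(iii)] For $a=r+1,\dots,h$, choose $N_a$ with
$N_{a-1}\subset N_a\subset F_{\mu_a}^\perp$, so that $N_h\to A_r^*$ is surjective;
recall that $\mu_a\le\ell$ here. By Lemma~\ref{lem:chart}, this determines
$N_{d_r},\dots,N_{d_1}$. Complete these spaces arbitrarily to a flag $N$.
\item[(iv)] For $b=s+1,\dots,n-1$, choose $F_b$ with
$F_{b-1}\subset F_b\subset N_{\mu'_b}^\perp$.
\end{enumerate}
The inclusions $N_{a-1}\subset F_{\mu_a}^\perp$ and $F_{b-1}\subset N_{\mu'_b}^\perp$
needed in (iii) and (iv) follow from the earlier choices, because $\mu$ is a Young
diagram. By (b), the linear conditions on $w_a$ in (ii) are independent, and they leave
its restriction to $B/A_a=(L\oplus A_1)/A_a$ arbitrary. In particular, (c) can be
satisfied for $a\ge2$; for $a=1$ its injectivity condition is automatic. Since
$F_s\cap A_r=0$, the map $F_s^\perp\to A_r^*$ is surjective, and so the open condition
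in (iii) can be satisfied after any choices in (i) and (ii).

Thus each stage is a nonempty open subset of a bundle of affine spaces or flag
manifolds over the preceding stage. Each box of $\mu$ lowers the dimension of exactly
one fiber by one. All the assertions of (1) follow.

(2) If $a>r$ or $b>s$, then $\CS_\mu\cap\pi^{-1}(Z_{\mu^+})=\CS_{\mu^+}$, which is a
proper subset of $\CS_\mu$. Otherwise $t_a$ is not identically zero on $\CS_\mu$.
Neither is $(z_a+w_a)|_{U_b}$ when $b\le\ell$, nor $w_a|_L$ when $b=s$, by (1). The
assertion now follows from \eqref{eq:factor}.
\end{proof}

For $0\le j\le k$, we define
\[
Y_j:=\ol{\pi(\CS_{\mu^j})}\subset\CP .
\]
By Lemmas~\ref{lem:schubert} and \ref{lem:tower}, these form a decreasing sequence of
irreducible varieties with
\begin{equation}\label{eq:Y}
Y_0=X\times X',\qquad Y_j\subset Z_{\mu^j},\qquad Y_{j-1}\not\subset Z_{\mu^j}.
\end{equation}

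\subsection{The last member of the chain.}

Write $\ol W_a\subset U_\ell^*$ for the restriction of $W_a$ to $U_\ell$. By (b), the
map $(C/A_a)^*\to(U_\ell\oplus\BC e)^*$ is surjective. Hence, at a general point of
$\CB$, the maps $W_a\to\ol W_a$ are bijective, the $\ol W_a$ are general subspaces of
$U_\ell^*$, and evaluation at $e$ induces a general linear form on each $\ol W_a$.
It follows that there is a dense open set $\CB^\circ\subset\CB$, on which the maps
$W_a\to\ol W_a$ are bijective, with the following properties:
\begin{itemize}
\item the two-dimensional subspaces $\Lambda\subset U_\ell^*$ that meet all the
$\ol W_a$ form a finite \'etale cover $\widetilde\CB\to\CB^\circ$ of degree $K$;
\item for each such $\Lambda$, the space $\Lambda\cap\ol W_a$ is a line, spanned by the
restriction of a unique $w_a\in W_a$ with $w_a(e)=1$.
\end{itemize}
For a variety over $\CB$, a superscript $\circ$ will denote its part over $\CB^\circ$.

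Let $\mu$ be $\mu^{k-1}$ or $\mu^k=\lambda$. Then $(r,\ell)\in\mu$, and so (S1) says
that $z_a=-w_a|_{U_\ell}$ for all $a\le r$. Thus, on $\CS_\mu^\circ$, the data
$(\Lambda,w_a,z_a)$ amount to a point of $\widetilde\CB$, while $t_a=v_a(e)$. In other
words,
\begin{equation}\label{eq:closed}
\CS_\mu^\circ\text{ is a closed subvariety of }
\CT^\circ\times_{\CB^\circ}\widetilde\CB\qquad(\mu=\mu^{k-1},\lambda).
\end{equation}
In particular, $\pi:\CS_\mu^\circ\to\CT^\circ$ is finite. We set
\[
\CC:=\{(F,N)\in\CT\cap Z_\lambda\mid v_a=0\text{ and }y_a=0\text{ for all }a\}.
\]

\begin{lem}\label{lem:last}
We have $Y_k=\ol\CC$, and $\pi:\CS_\lambda^\circ\to\CC^\circ$ is a finite \'etale cover
of degree $K$.
\end{lem}

\begin{proof}
A point of $\CC$ is obtained from a point of $\CB$ by steps (iii) and (iv) in the proof
of Lemma~\ref{lem:tower}. Hence $\CC$ is irreducible and maps onto $\CB$, so
$\CC^\circ$ is dense in $\CC$. All the $t_a$ vanish on $\CS_\lambda$, and therefore
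$\CS_\lambda^\circ=\CC^\circ\times_{\CB^\circ}\widetilde\CB$. This open subset of
$\CS_\lambda$ is nonempty since $K>0$, and hence it is dense.
\end{proof}

\begin{lem}\label{lem:dominant}
We have $G\cdot\CC=Z_\lambda$.
\end{lem}

\begin{proof}
The definition of $\CC$ involves only the frame. So it suffices to find, for a given
$(F,N)\in Z_\lambda$, a frame for which $(F,N)\in\CC$.

Take a basis $\eta_1,\dots,\eta_n$ adapted to $N$, with dual basis $x_1,\dots,x_n$,
and take general vectors $x'_i\in N_{d_1}^\perp$ for $r<i\le d_2$. For $1\le a\le r$,
set
\begin{gather*}
C:=N_r^\perp,\qquad e_a:=x_a,\qquad \zeta_a:=\eta_a,\\
A_a:=\langle x_i+x'_i\mid r<i\le d_{a+1}\rangle,\qquad
W_a:=\langle\eta_i\mid d_{a+1}<i\le d_a\rangle .
\end{gather*}
Then (a), (c), and the conditions on $N$ in (e) hold with $v_a=0$. Since
$(r,s)\in\lambda$, we have $F_s\subset C$. The space $A_1$ is a general subspace of
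codimension $n-d_1\ge s$ in $\langle x_i\mid r<i\le d_2\rangle\oplus N_{d_1}^\perp$,
and so $A_1\cap F_s=0$.

Set $U_b:=F_b$ for $b\le\ell$, choose a line $L$ with $F_s=F_\ell\oplus L$, and set
$B:=A_1\oplus L$. Since $\dim C/A_1\ge s+1$, we can choose $e\in C$ outside $F_s+A_1$.
Then (b) and the conditions on $F$ in (e) hold with $y=0$.
\end{proof}

By Lemmas~\ref{lem:tower} and \ref{lem:last}, we have
$\dim Y_k=\dim\CS-k\ge\dim Y_0-k$. Together with \eqref{eq:Y} and
Lemma~\ref{lem:dominant}, this verifies the hypotheses of Lemma~\ref{lem:criterion}.
Therefore $Y_0\supset\dots\supset Y_k$ is a degeneration chain.

\subsection{Computation of the multiplicity.}

Let $\lambda^-:=\mu^{k-1}=\lambda\setminus\{(r,s)\}$. The open set
$\CS_{\lambda^-}^\circ$ contains $\CS_\lambda^\circ$, so it is dense in
$\CS_{\lambda^-}$. By \eqref{eq:closed}, it maps finitely onto the open subset
$Y_{k-1}\cap\CT^\circ$ of $Y_{k-1}$, and this subset meets $Y_k$.

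We claim that this map is birational. Consider a point with $t_r\ne0$. Its image
$(F,N)$ determines $w_r=v_r/v_r(e)$, and hence the nonzero vector
$\ol w:=w_r|_{U_\ell}\in\Lambda$. The two-dimensional subspaces of $U_\ell^*$
containing $\ol w$ are the points of $\BP(U_\ell^*/\BC\ol w)$, and those that meet a
given $\ol W_a$ form a linear subspace. The intersection of these linear subspaces is
finite, so it consists of the single point $\Lambda$. Thus $\pi$ is injective where
$t_r\ne0$, which proves the claim. Since $\CS_{\lambda^-}^\circ$ is smooth, it is the
normalization of $Y_{k-1}\cap\CT^\circ$.

The preimage of $Y_k$ in this normalization is the irreducible divisor
$\CS_\lambda^\circ=\{t_r=0\}$. By \eqref{eq:factor}, the section \eqref{eq:section} for
the box $(r,s)$ pulls back to $t_r\,w_r|_L$. By Lemma~\ref{lem:tower}\,(1), applied to
$\lambda^-$ and to $\lambda$, it vanishes to order one along this divisor. The formula
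for orders of vanishing under normalization \cite[Example~1.2.3]{Fu}, combined with
Lemma~\ref{lem:last}, shows that the multiplicity of $Y_k$ is
\[
1\cdot[\BC(\CS_\lambda):\BC(Y_k)]=K.
\]
Proposition~\ref{prop:key} is proved. \qed

\begin{rem}\label{rem:sheets}
By \eqref{eq:closed}, the normalization map above is unramified. Hence, near a general
point of $Y_k$, the variety $Y_{k-1}$ is a union of $K$ smooth sheets containing $Y_k$,
one for each solution of the Schubert problem $(\ell,\bfm)$. For $n=21$ and Vakil's
order, the two sheets correspond to the two lines meeting four general lines in
$\BP^3$.
\end{rem}

\end{document}
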